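\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\ZZ{\mathbb{Z}}
\def\ep{\varepsilon}
\def\mn{\medskip\noindent}

\begin{document}

\title{Asymptotics for the critical value in a\\ spatial model for sterile insect control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sterile insect model of Huang and Durrett is a contact process on $\ZZ^d$ with birth rate $\lambda$ in which vacant sites are blocked at rate $\alpha$ and blocked sites are cleared at rate $\theta\alpha$. They asked how the critical value $\lambda_c$ behaves as $\alpha\to0$. In $d=1$ we show that
$$\lambda_c\sim\frac{1}{16\,\theta(1+\theta)}\left(\frac{\log(1/\alpha)}{\log\log(1/\alpha)}\right)^2 .$$
In $d\ge2$ we show that $\lambda_c$ is within constant factors of $1+1/\theta$ for all $\alpha,\theta>0$. In particular it stays bounded as $\alpha\to0$ even when the unblocked sites would not percolate in the absence of insects. This disproves a conjecture stated in their paper.
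\end{abstract}

\section{Introduction}

One way to suppress an insect pest is to flood its habitat with sterilized individuals. Huang and Durrett \cite{HD} proposed a lattice model for this in which wild and sterile insects compete for space. The state at time $t$ is $\xi_t:\ZZ^d\to\{1,0,-1\}$. A 1 is a wild insect, a 0 is a vacant site, and a $-1$ is a sterile insect, which blocks its site. Writing $N_1$ for the number of nearest neighbors in state 1, the flips are
\begin{center}
\begin{tabular}{llcll}
$0\to1$ & at rate $\lambda N_1$ & \qquad & $0\to-1$ & at rate $\alpha$\\
$1\to0$ & at rate $1$ & & $-1\to0$ & at rate $\theta\alpha$.
\end{tabular}
\end{center}
The process is attractive for the order $-1<0<1$ and is increasing in $\lambda$. Let $\lambda_c(\alpha,\theta)$ be the infimum of the $\lambda$ for which a single 1 has positive probability of having descendants at all times.

Our bounds do not depend on the initial state of the other sites, because we use the following strong definitions. The process \emph{survives} if, from every configuration containing a 1, with positive probability there are 1's at all times. It \emph{dies out} if, from every configuration, each site is almost surely in state 1 only for a bounded set of times, and if any finite initial set of 1's almost surely leaves no descendants.

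Huang and Durrett showed that the critical process becomes extinct, and then turned to small $\alpha$. Let $p_c(d)$ be the critical value for site percolation on $\ZZ^d$. Their Theorems 3--5 say that for fixed $\lambda$ and $\theta$ and small enough $\alpha$ there is
\begin{itemize}
\item[(a)] survival in $d=2$ if $\theta/(1+\theta)>p_c(2)$ and $\lambda$ exceeds the critical value of the contact process on $\ZZ$;
\item[(b)] extinction in $d=1$, so that $\lambda_c\to\infty$;
\item[(c)] extinction in $d=2$ if $\theta(1+4\lambda)/(1+\theta(1+4\lambda))$ is below a certain $p_0(\lambda)<p_c(2)$.
\end{itemize}
They left open the asymptotics of $\lambda_c$ as $\alpha\to0$, which had been their original aim. When there are no 1's, the equilibrium density of unblocked sites is $\theta/(1+\theta)$. This led them to state, under the name Naive Conjecture, that in $d=2$, if $\theta/(1+\theta)<p_c(2)$, then for every fixed $\lambda$ the process dies out once $\alpha$ is small.

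The analogous statement is true in a closely related model with an autonomous environment. For the contact process on slow subcritical dynamical bond percolation, it was proved by Linker and Remenik \cite{LR} on $\ZZ$ and by Hil\'ario, Ungaretti, Valesin and Vares \cite{HUVV} on $\ZZ^d$. Deshayes and Marchand \cite{DM} showed that this process can survive slightly below the percolation threshold, but with a birth rate that depends on the speed of the environment. The environment is also autonomous in Remenik's model \cite{Rem}, where occupied sites can be blocked too. The case $\theta\alpha=1$ of the present model appears as the Spont process in the work of Velasco \cite{Vel}, who proved survival when the birth rate is supercritical for the contact process and blocking is rare enough. Alvarenga and Deshayes \cite{AD} proved limit theorems for its right edge in $d=1$.

\subsection{The critical value for small $\alpha$ in $d=1$}

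Our first result settles the question of asymptotics on the line. Let
$$k=\frac{\log(1/\alpha)}{2\log\log(1/\alpha)},\qquad v=\theta(1+\theta).$$

\begin{theorem}\label{d1}
Let $d=1$, fix $\theta,a>0$ and let $\lambda=ak^2$. For small $\alpha$ the process dies out if $a<1/(4v)$ and survives if $a>1/(4v)$. Hence, as $\alpha\to0$,
$$\lambda_c(\alpha,\theta)\sim\frac{1}{16\,\theta(1+\theta)}\left(\frac{\log(1/\alpha)}{\log\log(1/\alpha)}\right)^2 .$$
\end{theorem}

The constant comes from the motion of the right edge, with time measured in units of $1/\alpha$.
\begin{itemize}
\item The edge waits at a $-1$, which is cleared at rate $\theta$. It then jumps to the next $-1$, on average $1+\theta$ sites away. This gives a forward speed $v$.
\item A site behind the edge is vacant a fraction $1/(2\lambda)$ of the time, so it is blocked at rate $1/(2\lambda)$. This cuts off an interval of 1's.
\item An interval of $n$ sites keeps its 1's for about $\lambda^n$ units of the original time, and $\lambda^k\approx1/\alpha$. If $n>k$ the interval lasts until the cut is repaired. If $n<k$ it is lost at once, and the edge moves back by $n$.
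\end{itemize}
The net speed is therefore $v-\sum_{n\le k}n/(2\lambda)\approx v-k^2/(4\lambda)$.

\subsection{Survival for all $\alpha$ in $d\ge2$}

\begin{theorem}\label{d2}
There is an absolute constant $C_*$, and for each $d\ge2$ a constant $c_d>0$, so that for all $\alpha,\theta>0$
$$c_d\,(1+1/\theta)\le\lambda_c(\alpha,\theta)\le C_*\,(1+1/\theta).$$
\end{theorem}

Thus the Naive Conjecture is false for every $\theta$ to which it applies. The percolation hypothesis in (a) is not needed for survival at large $\lambda$, although (a) gives a better constant when it applies.

The reason is that the 1's maintain their own habitat. A site next to a large occupied set is blocked at a rate of order $\alpha/\lambda$ and is cleared at rate $\theta\alpha$. The difficulty is that as $\alpha\to0$ no bounded set can hold its 1's for the time needed to clear one site, so a block construction with blocks of fixed width is not available. The proof has three steps.
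\begin{itemize}
\item Call a blocking mark dangerous if it closely follows a death or a clearing at its site, where ``closely'' depends on the size of nearby faults in the contact process. Dangerous marks occur at a rate of order $\alpha/\lambda$.
\item Find a Lipschitz surface in space-time that avoids the dangerous marks. This is a slowly moving curve in the plane.
\item Show that the 1's clear the sites into which the curve is about to move, and that no site on the curve is then blocked.
\end{itemize}
The surface is built by the method of Dirr, Dondl, Grimmett, Holroyd and Scheutzow \cite{DDGHS}. Space-time Lipschitz surfaces were used to carry an infection, in a different model, by Gracar and Stauffer \cite{GS}.

Theorem \ref{d2} gives the order of $\lambda_c$ but not its limit. We have not been able to prove that $\lambda_c(\alpha,\theta)$ converges as $\alpha\to0$ when $d\ge2$.

\subsection{Extinction for small $\alpha$ in all dimensions}

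Our last result replaces $p_0(\lambda)$ in (c) by the percolation threshold. It gives an explicit lower bound on $\liminf_{\alpha\to0}\lambda_c$.

\begin{theorem}\label{ext}
In any dimension, the process dies out for small $\alpha$ if
$$\frac{\theta(1+2d\lambda)}{1+\theta(1+2d\lambda)}<p_c(d).$$
\end{theorem}

\subsection{Organization of the paper}

Section \ref{sec:grep} constructs the process and collects three tools. Theorems \ref{d1}, \ref{d2} and \ref{ext} are proved in Sections \ref{sec:d1}, \ref{sec:d2} and \ref{sec:ext}. Distances are in the sup norm, and $c,C$ denote constants that may change from line to line.

\section{Graphical representation}\label{sec:grep}

We use the following independent Poisson processes.
\begin{itemize}
\item \emph{Deaths} occur at rate 1 at each site and turn a 1 into a 0.
\item \emph{Arrows} occur at rate $\lambda$ from each $x$ to each neighbor $y$, and turn a 0 at $y$ into a 1 if $x$ is in state 1. An arrow belongs to the site where it ends.
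\item \emph{Blocking marks} occur at rate $\alpha$ at each site and turn a 0 into a $-1$.
\item \emph{Clearing marks} occur at rate $\theta\alpha$ at each site and turn a $-1$ into a 0.
\end{itemize}
The last two kinds are the \emph{slow marks}. Each rule preserves the order. Restricting the process to a set of sites, by freezing all other sites at $-1$, makes it smaller. A single 1 fills any given finite set by time 1 with positive probability, so in proving survival we may start from any finite set of 1's.

A \emph{path} moves forward in time, may jump along arrows, and avoids deaths. It ignores the slow marks. Every 1 is joined to time 0 by a path of 1's, its \emph{ancestral line}. Conversely, a path that starts at a 1 and meets no $-1$ consists of 1's.

As in \cite{HD}, let $\hat\xi_t(x)$ be the chain at $x$ in which every arrow into $x$ turns a 0 into a 1. These chains are independent, and if $\hat\xi(x)$ is started from 1 then it dominates $\xi(x)$ from then on. With $\Lambda=2d\lambda$, its stationary probabilities of $1,0,-1$ are proportional to $\Lambda\theta,\theta,1$. A first step analysis shows that its mean time to go from 1 to $-1$ is
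\begin{equation}\label{mu}
\hat\mu=1+(1+\Lambda)/\alpha .
\end{equation}

\subsection{Block constructions}

\begin{lemma}\label{surv}
There is an $\ep_0>0$ with the following property. Let $\ell\ge1$ be an integer and $T>0$. Restrict the one-dimensional process to $[-5\ell,5\ell]$, and start it with 1's on $[-\ell,\ell]$ and $-1$'s elsewhere. If with probability at least $1-\ep_0$ all of $[-3\ell,3\ell]$ is in state 1 at time $T$, then the process survives in every dimension.
\end{lemma}

\begin{proof}
The translates of this event by $(2i\ell,nT)$, with $i+n$ even, define an oriented percolation whose range of dependence is an absolute constant. If $\ep_0$ is small, then with positive probability the origin has an infinite open path \cite[Theorem 4.1]{StF}. By attractiveness the 1's follow this path. In higher dimensions, restrict to a line.
\end{proof}

\begin{lemma}\label{die}
There is an $\ep_d>0$ with the following property. Let $R(z,n)=(Lz+[0,L)^d)\times[nT,(n+1)T]$. Suppose that for each $z$ and each $n\ge2$ there is an event of probability at least $1-\ep_d$ on which $R(z,n)$ contains no 1, whatever the initial configuration. Suppose also that this event is determined by the marks in the $R(z',n')$ with $|z'-z|\le1$ and $n-2\le n'\le n$. Then the process dies out.
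\end{lemma}

\begin{proof}
The ancestral line of a 1 in $R(z,n)$ gives a self-avoiding sequence of $n-1$ indices, starting at $(z,n)$ and with steps of length 1, at all of which the event fails. At least a fraction $3^{-d-1}$ of these events are independent. So $R(z,n)$ contains a 1 with probability at most $(3^{d+1}\ep_d^{3^{-d-1}})^{n-1}$, which is at most $2^{-(n-1)}$ if $\ep_d$ is small. A finite set of 1's spreads at most linearly, so both parts of the definition follow from the Borel--Cantelli lemma.
\end{proof}

\subsection{Lipschitz functions}

The following construction is from \cite{DDGHS}. Let $U$ be a product of intervals of integers, let $g:U\to\ZZ$, and suppose each cell $(u,y)\in U\times\ZZ$ is either good or bad. We call $y$ the height of the cell. A \emph{chain} is a finite sequence of distinct cells that starts at some $(u,g(u))$ and uses two kinds of steps:
\begin{itemize}
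\item a \emph{climb} $(u,y)\to(u,y+1)$, allowed only if $(u,y)$ is bad;
\item a \emph{slide} $(u,y)\to(u',y-1)$, where $|u'-u|\le1$.
\end{itemize}
Let $F(u)$ be the supremum of the $y$ for which some chain ends at $(u,y)$.

\begin{lemma}\label{lip}
We have $F\ge g$, and for every integer $y\le F(u)$ some chain ends at $(u,y)$. If $F$ is finite at one point, then it is finite everywhere, $|F(u)-F(u')|\le|u-u'|$, and every cell $(u,F(u))$ is good.
\end{lemma}

\begin{proof}
By erasing loops we see that the set of endpoints of chains is closed under climbs and slides. Closure under slides gives the second claim, and also $F(u')\ge F(u)-1$ when $|u-u'|\le1$. Closure under climbs shows that $(u,F(u))$ is good.
\end{proof}

\section{Proof of Theorem \ref{d1}}\label{sec:d1}

In this section $d=1$, $\lambda=ak^2$, and limits are taken as $\alpha\to0$. Since $\log\lambda\sim2\log\log(1/\alpha)$,
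\begin{equation}\label{scale}
\lambda^{k}=\alpha^{-1+o(1)},\qquad (C\log\lambda)^k=\alpha^{o(1)}.
\end{equation}

\subsection{Contact process on a finite interval}

Fix $\delta\in(0,1/2)$ and $A<\infty$. Consider the ordinary contact process on an interval of $n$ sites, started with all sites occupied, and let $\tau_n$ be its extinction time. For fixed supercritical $\lambda$ the growth rate of $\tau_n$ was found in \cite{DS}. We need bounds in which $\lambda$ grows with $n$.

\begin{lemma}\label{life}
(i) If $n\ge(1+\delta)k$, then $P(\tau_n\le Ak/\alpha)\le\alpha^{\delta/2}$ for small $\alpha$.

(ii) Uniformly in $n\le(1-\delta)k$, we have $P(\tau_n>k^{-1/2}/\alpha)\to0$.
\end{lemma}

\begin{proof}
(i) Let $t=Ak/\alpha$ and $h=(\log\lambda)/\lambda$. Call $(s,x)$ bad if there is a death at $x$ in $[(s-1)h,(s+1)h]$, or if $x$ sends no arrow to one of its two neighbors in $[sh,(s+1)h]$. This has probability at most $\ep=4h$.

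Apply Lemma \ref{lip} with $U=\{0,\dots,\lceil t/h\rceil\}$ and $g\equiv1$. If $F\le n$ everywhere, then $F$ gives a path in $[1,n]$ from time 0 to time $t$. Otherwise there is a chain from height 1 to height $n+1$. If it has $j$ climbs then it has $2j-n$ steps, so there are at most $16^j$ such chains with a given starting cell.

The chain climbs at least once from each of the heights $1,\dots,n$. Cells at different heights are independent, and so are cells at the same height whose values of $s$ have the same parity. Hence at least $\max(n,j/2)$ of its bad cells are independent, and
$$P(\tau_n\le t)\le(2+\lambda t)\sum_{j\ge n}16^j\ep^{\max(n,j/2)}\le(2+\lambda t)(Ch)^n .$$
By \eqref{scale}, this is at most $\alpha^{\delta+o(1)}$.

(ii) In a time interval of length $1/\lambda$, the probability that all $n$ sites have a death and receive no arrow is at least $(c/\lambda)^n\ge\alpha^{1-\delta+o(1)}$. There are $\alpha^{-1+o(1)}$ independent trials.
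\end{proof}

\begin{lemma}\label{vac}
Let $(1+\delta)k\le n\le Ak$ and $t\le Ak/\alpha$. The probability that a given site is vacant at time $t$ is at most $1/(2\lambda)+O(k^{-3})$ for an interior site, and at most $1/\lambda+O(k^{-3})$ for an endpoint.
\end{lemma}

\begin{proof}
The process is stochastically decreasing in $t$. So for any decreasing event, the probability flux into the event is at least the flux out of it.

Let $V$ be the number of vacant sites. The event $\{V\ge j\}$, for $1\le j<n$, gives $\lambda P(V=j)\le nP(V=j-1)$. Since $n/\lambda=O(1/k)$, this and Lemma \ref{life} give $P(V\ge3)=O(k^{-3})$. The event that $x$ is vacant gives
\begin{equation}\label{flux}
\lambda\sum_{y\sim x}P(x\text{ vacant},\ y\text{ occupied})\le1,
\end{equation}
where the sum is over the neighbors of $x$ in the interval. The event that two neighbors $x,y$ are both vacant has inward flux at most $2/\lambda$, by \eqref{flux}. Its outward flux is at least $\lambda P(x,y\text{ vacant},\,V=2)$. Hence
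$$P(x,y\text{ vacant})\le2/\lambda^2+P(V\ge3)=O(k^{-3}).$$
Substituting this in \eqref{flux} finishes the proof.
\end{proof}

For the rest of Section \ref{sec:d1} we \emph{measure time in units of $1/\alpha$}. Blocking marks, clearing marks, deaths and arrows then have rates $1$, $\theta$, $1/\alpha$ and $\lambda/\alpha$.

\subsection{Extinction when $a<1/(4v)$}

Since $v=\theta(1+\theta)$, we can choose $q<1/(1+\theta)$ and $\delta\in(0,1/2)$ with $\theta/q<(1-2\delta)^2/(4a)$. Then choose $\eta>0$ so small that $\theta\eta/q<\delta$ and
\begin{equation}\label{eta}
\frac{\theta\eta}{q}<\Big(1-e^{-(1-2\delta)\eta/(2a)}\Big)\Big(\frac{1-2\delta}{2}-v\eta\Big).
\end{equation}
Let $T=\eta k$.

A \emph{free site} is a chain on $\{0,-1\}$ driven by the slow marks alone. If it starts from 0, it is $-1$ at time $s$ with probability $f(s)=(1-e^{-(1+\theta)s})/(1+\theta)$. Define $t_0$ by $f(t_0)=q$. Let $\nu_x$ be the law with 1's on $(-\infty,x]$ in which the sites to the right of $x$ are independently $-1$ with probability $q$ and 0 otherwise.

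\begin{lemma}\label{restart}
Suppose $\xi_0$ has 1's on a left half-line and no 1's on a right half-line. Let $t\ge t_0$, and let $Y$ be the rightmost site that holds a 1 at some time in $[t-t_0,t]$. Then the law of $\xi_t$ is stochastically smaller than $\sum_yP(Y=y)\,\nu_{y+1}$.
\end{lemma}

\begin{proof}
The event $\{Y=y\}$ is determined by $\xi_{t-t_0}$ and the marks at sites $\le y+1$ during $[t-t_0,t]$. On this event, the sites $\ge y+2$ are dominated by free sites started from 0 at time $t-t_0$. These free sites are independent of the event.
\end{proof}

We will use the following \emph{barrier}. Suppose that a site is in state $-1$, that there are no 1's to its right, and that the sites to its right are dominated by a family of independent, identically distributed free sites. Place the barrier at this site. Whenever a clearing mark occurs at the barrier, move it to the next free site on its right that is in state $-1$. Then $\xi=-1$ at the barrier at all times, and no 1 passes it. The past of the barrier does not involve the sites to its right. So it jumps at rate $\theta$, and each jump is geometric with parameter equal to the current density of $-1$'s among the free sites.

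Start the process from $\nu_0$, and let $b_t$ be the barrier started at the first $-1$. The density of $-1$'s among the free sites stays at least $q$. Hence $b_T$ is stochastically smaller than a sum of $1+\text{Poisson}(\theta T)$ independent geometric$(q)$ variables. In particular $b_T$ has a finite exponential moment, and
\begin{equation}\label{bT}
Eb_T\le(1+\theta T)/q,\qquad P(b_T>\delta k)\to0 .
\end{equation}

\begin{lemma}\label{drift}
Start from $\nu_0$ and define $Y$ as in Lemma \ref{restart} with $t=T$. Then $EY+1<0$ for small $\alpha$.
\end{lemma}

\begin{proof}
{\bf Step 1: a cut behind the edge.} Let $Z_u(y)=1$ if the last of the deaths and arrows at $y$ in $[0,u]$ is a death, and let $Z_u(y)=0$ otherwise. A blocking mark at $(y,u)$ with $Z_u(y)=1$ leaves $y$ in state $-1$. Call such a mark \emph{sure}.

The $Z(y)$ are independent two-state chains. With $\pi=1/(1+2\lambda)$ and $\gamma=(1+2\lambda)/\alpha$,
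$$P(Z_u=1)=\pi(1-e^{-\gamma u}),\qquad P(Z_u=Z_{u'}=1)\le\pi\,(\pi+e^{-\gamma|u-u'|}).$$
Let $T'=T-t_0-1$. The number $S$ of sure marks at a given site by time $T'$ has $ES\sim\pi T$ and $E\binom S2=o(\pi T)$. So $P(S\ge1)\sim T/(2\lambda)$.

Let $m=\lfloor(1-2\delta)k\rfloor$, and let $(y^*,\sigma)$ be the first sure mark in $[-m,0]$. By symmetry, $y^*$ is uniform on $\{-m,\dots,0\}$ and independent of $\sigma$. Also
\begin{equation}\label{cutprob}
P(\sigma\le T')\to1-e^{-(1-2\delta)\eta/(2a)} .
\end{equation}

\mn{\bf Step 2: the interval that is cut off dies.} Let $\ep=k^{-1/2}$. Let $G$ be the event that $\sigma\le T'$, that $b_T\le\delta k$, that there is no clearing mark at $y^*$ in $[\sigma,\sigma+2\ep]$, and that there is no path in $(y^*,\delta k]$ from time $\sigma$ to time $\sigma+\ep$. The interval $(y^*,\delta k]$ has at most $(1-\delta)k$ sites. By \eqref{bT}, Lemma \ref{life}(ii) and the strong Markov property, $P(\{\sigma\le T'\}\setminus G)\to0$. On $G$ there are no 1's to the right of $y^*$ at time $\sigma+\ep$.

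\mn{\bf Step 3: the edge does not recover.} Start free sites from 0 to the right of $y^*$ at time $\sigma+\ep$. Use them to run a second barrier from $y^*$, beginning at time $\sigma+2\ep$. Let $\Delta\ge0$ be its displacement by time $\sigma+T$. Given the past up to time $\sigma$, the mean of $\Delta$ is
$$\theta\int_\ep^{T-\ep}\frac{ds}{f(s)}\le vT+O(\log k).$$
On $G$ we have $Y\le y^*+\Delta$. In all cases $Y\le b_T$, and $b_T\ge0$. Hence $Y\le b_T+(y^*+\Delta)1_G$, and
$$EY\le Eb_T-P(\sigma\le T')\,(m/2-vT)+o(k).$$
By \eqref{eta}, \eqref{bT} and \eqref{cutprob}, $\limsup EY/k<0$.
\end{proof}

Fix a small $\alpha$. Since $Y\le b_T$ and $EY+1<0$, there is an $s>0$ with $Ee^{sb_T}<\infty$ and $\rho=Ee^{s(Y+1)}<1$. Start from 1's on $(-\infty,0]$ and 0's elsewhere. Apply Lemma \ref{restart} at time $t_0$, when the right edge is bounded by a Poisson variable, and again after each further $T$ units of time. By attractiveness, the rightmost site $R_n$ that holds a 1 during $[t_0+nT,t_0+(n+1)T]$ satisfies $Ee^{sR_n}\le C\rho^n$. So the right edge tends to $-\infty$ almost surely. By reflection, the left edge of the process started from a right half-line tends to $+\infty$. A finite set of 1's is dominated by both kinds of process, so it leaves no descendants.

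It remains to treat general initial configurations. Let $\xi^-$ and $\xi^+$ start from 1's on $(-\infty,-K]$ and on $[K,\infty)$ respectively, with 0's elsewhere. If $K$ is large, then with positive probability neither of them ever has a 1 at the origin. On that event, the process started from 1's on $\{|x|\ge K\}$ and 0's elsewhere equals $\xi^-$ on $x\le0$ and $\xi^+$ on $x\ge0$. So each site is eventually free of 1's.

Let $A_x$ be the event that every site of $(x-K,x+K)$ has a death and no arrow during $[0,1]$, and that the event just described, shifted by $(x,1)$, occurs. Then $P(A_x)>0$, and by ergodicity of the spatial shift some $A_x$ occurs almost surely. By attractiveness the process dies out.

\subsection{Survival when $a>1/(4v)$}

Choose $\delta\in(0,1/2)$ so that $v_0=v-(1+\delta)^3/(4a)>0$. Let $M\ge10$ be a large constant, and set
$$m=\lceil(1+\delta)k\rceil,\quad p=\frac{1+\delta}{2\lambda},\quad \ell=\lceil Mk\rceil,\quad T=\frac{3\ell}{v_0},\quad I=[-5\ell,5\ell].$$
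We will check the hypothesis of Lemma \ref{surv}. From now on $\xi$ is the restricted process described there.

\mn{\bf An idealized process.} Give each blocking mark an independent label, uniform on $[0,1]$. Call the mark a \emph{cut} if its label is at most $p$.

We define a right edge $r_t$ with $r_0=\ell$. Some of its jumps are called \emph{resets}. Let $\sigma_t$ be the time of the last reset, or 0 if there has been none. A site is \emph{clear} at time $t$ if it has a slow mark in $(\sigma_t,t]$ and the last such mark is a clearing mark.
\begin{itemize}
\item At a clearing mark at $r_{t-}+1$, the edge jumps to $x-1$, where $x$ is the first site to the right of $r_{t-}+1$ that is not clear.
\item At a cut at $y\in(r_{t-}-m,r_{t-}]$, the edge jumps to $y-1$. This is a reset.
\end{itemize}
Define the left edge $l_t$ by reflection, with $l_0=-\ell$. A cut at $y\in[l_t+m,r_t-m]$ makes $y$ a \emph{gap} until the next clearing mark at $y$. The \emph{pieces} are the components of $[l_t,r_t]$ with the gaps removed.

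The edge $r_t$ does not decrease between resets. So given its past, the sites beyond $r_{t-}+1$ fail to be clear independently with probability $q(t-\sigma_t)$, where $q(s)=(1+\theta e^{-(1+\theta)s})/(1+\theta)$. The edge therefore makes geometric forward jumps at rate $\theta$, and backward jumps of each size $1,\dots,m$ at rate $p$. Thus
$$r_t=\ell+\int_0^t\left(\frac{\theta}{q(u-\sigma_u)}-\frac{pm(m+1)}{2}\right)du+\mathcal M_t,$$
where $\mathcal M$ is a martingale with $E\mathcal M_T^2\le(2\theta(1+\theta)^2+pm^3)T\le CMk^2$. Here $C$ does not depend on $M$.

We have $0\le v-\theta/q(s)\le v\theta e^{-(1+\theta)s}$ and $pm(m+1)/2\to v-v_0$. The expected number of resets by time $T$ is $pmT=O(1)$. So with probability tending to 1, the integral is $v_0t+o(k)$ uniformly in $t\le T$. By Doob's inequality, the following event has probability at least $1-C/M-o(1)$.
\begin{itemize}
\item[(G1)] For all $t\le T$, $|r_t-\ell-v_0t|\le\ell/2$ and $|l_t+\ell+v_0t|\le\ell/2$.
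\end{itemize}

We need five more events. Let $t_1<\dots<t_N$ be the times of the slow marks in $I\times[0,T]$, and put $t_0=0$ and $t_{N+1}=T$. A cut is \emph{active} until the next clearing mark at its site. A \emph{sweep} is a time interval with no deaths in $I$ that contains successive arrows leading from the left end of $I$ to the right end and back. If a subinterval of $I$ contains a 1 at the start of a sweep and no $-1$ during it, then at the end it is \emph{full}, that is, all its sites are in state 1.
\begin{itemize}
\item[(G2)] No two cuts in $I$ are active together during $[0,T]$, and none is active at time $T$.
\item[(G3)] No blocking mark with label at most $2p$ falls on an endpoint of a piece by time $T$.
\item[(G4)] $t_{j+1}-t_j\ge\alpha^{1/2}$ for $0\le j\le N$.
\item[(G5)] Every subinterval of $[0,T]$ of length $\alpha^{1/2}/2$ contains a sweep.
\item[(G6)] Every interval of $m$ sites in $I$ contains a path from time 0 to time $T$.
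\end{itemize}

Cuts fall in $I$ at rate $|I|p=O(1/k)$ and are active for a mean time $1/\theta$. So (G2) fails with probability at most $(|I|p)^2T/\theta+|I|p/\theta=O(1/k)$. Until (G1) or (G2) fails there are at most four endpoints, so (G3) is the first of the three to fail with probability at most $8pT=O(1/k)$. The slow marks in $I$ have total rate $O(k)$, so (G4) fails with probability $O(k^3\alpha^{1/2})$.

A time interval of length $4|I|\alpha/\lambda$ is a sweep with probability at least $\frac12e^{-4|I|^2/\lambda}$, which is bounded away from 0. So (G5) fails with probability at most $CT\alpha^{-1/2}\exp(-c\alpha^{-1/2})$. Finally, (G6) fails with probability at most $|I|\alpha^{\delta/2}$ by Lemma \ref{life}(i). Hence all six events hold with probability at least $1-C/M-o(1)$.

\mn{\bf Coupling the labels to the process.} Condition on all the slow marks and on the labels of those outside $I$. We choose the remaining labels in chronological order.

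Suppose the mark at time $t_j$ is a blocking mark at $x$, and that just before $t_j$ the site $x$ lies in a piece $J\subset I$ with at least $m$ sites. This piece is determined by the slow marks and the labels already chosen. Let $D_j$ be the event that no path in $J$ leads from time $t_{j-1}$ to $(x,t_j)$. For other blocking marks let $D_j=\emptyset$.

Let $d_j$ be the conditional probability of $D_j$ given the slow marks and the labels already chosen. Those labels do not involve the deaths and arrows after $t_{j-1}$. So Lemma \ref{vac} gives $d_j\le p$ if $x$ is interior to $J$, and $d_j\le2p$ if $x$ is an endpoint. Choose the label uniformly in $[0,d_j]$ if $D_j$ occurs, and uniformly in $(d_j,1]$ otherwise. The labels are then independent, uniform, and independent of the slow marks. Hence the bounds on (G1)--(G6) still hold.

\begin{lemma}\label{pieces}
On the events (G1)--(G6), the following holds for $0\le j\le N$. During $[t_j,t_{j+1})$ every piece has at least $m$ sites and contains no $-1$, and every piece is full at some time in this interval.
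\end{lemma}

\begin{proof}
By (G1), the pieces lie in $I$ and change only at the times $t_j$. The claim is clear for $j=0$. Assume it for $j-1$.

Suppose the mark at $t_j$ is a blocking mark at a site $x$ of a piece $J$. If it is a cut, then $x$ leaves the pieces. If it is not, then its label exceeds $d_j$, where we use (G3) when $x$ is an endpoint. So some path in $J$ leads from time $t_{j-1}$ to $(x,t_j)$. This path is in $J$ at the time when $J$ is full, and it meets no $-1$. Hence $x$ is in state 1 and the mark has no effect. Any site that joins a piece at time $t_j$ has a clearing mark as its last slow mark. So the new pieces contain no $-1$ during $[t_j,t_{j+1})$.

Each new piece contains $m$ consecutive sites of an old piece. This is clear when pieces grow or merge. At a cut in $[l_t,r_t]$ there is no earlier gap, by (G2). A new gap then leaves at least $m$ sites on each side, and a reset leaves a piece containing $[-\ell/2,\ell/2]$.

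These $m$ sites were full at some time in $[t_{j-1},t_j)$ and have contained no $-1$ since. By (G6) they contain a 1 at all times until $t_{j+1}$. By (G4) and (G5), a sweep fills the new piece before $t_{j+1}$.
\end{proof}

On (G1) and (G2) there is a single piece $J$ during $[t_N,T]$, and it contains $[-3\ell,3\ell]$. Condition on the slow marks and the labels. By Lemma \ref{vac} and a union bound, with probability $1-O(1/k)$ every site of $J$ is reached at time $T$ by a path in $J$ from time $t_N$. If in addition all six events hold, then Lemma \ref{pieces} shows that $J$ is full at time $T$.

So the event in Lemma \ref{surv} has probability at least $1-C/M-o(1)$. Taking $M$ large and then $\alpha$ small proves survival and completes the proof of Theorem \ref{d1}. \qed

\section{Proof of Theorem \ref{d2}}\label{sec:d2}

We return to the original time scale.

\subsection{The lower bound}

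Recall that $\Lambda=2d\lambda$. If $\Lambda<1$, the 1's are dominated by a subcritical branching process. So suppose $\Lambda\ge1$. We apply Lemma \ref{die} with $L=1$ and $T=\hat\mu/\sqrt{\theta\Lambda}$.

Start $\hat\xi(x)$ from 1 at time $(n-1)T$. Suppose it is in state 1 at some time in $[nT,(n+1)T]$. Then either it did not reach $-1$ by time $nT$, or some clearing mark at $x$ in $[(n-1)T,(n+1)T]$ was followed by an arrow into $x$ before the next blocking mark. By \eqref{mu}, the probability is at most
$$\frac{\hat\mu}{T}+2T\theta\alpha\,\frac{\Lambda}{\alpha+\Lambda}=\sqrt{\theta\Lambda}\left(1+2\,\frac{\alpha+1+\Lambda}{\alpha+\Lambda}\right)\le5\sqrt{\theta\Lambda}.$$
Hence $2d\lambda_c\ge\max\{1,\ep_d^2/(25\theta)\}$, which is the lower bound.

\subsection{Survival when clearing is fast}

From now on $\lambda\ge C_*(1+1/\theta)$. Suppose first that $\theta\alpha\ge C_0$, where $C_0$ is a large constant and $C_*\ge C_0$. If deaths are suppressed, the mean time for a site to reach state 1 when it has a neighbor in state 1 is at most
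$$\mu=\frac1{\theta\alpha}+\frac{1+1/\theta}{\lambda}\le\frac2{C_0}.$$
In Lemma \ref{surv} take $\ell=1$ and $T=\sqrt\mu$. There are 11 sites at which deaths can occur and four sites to be filled. So the event there fails with probability at most $11T+4\mu/T=15\sqrt\mu$. Fix $C_0$ so that this is at most $\ep_0$.

For the rest of the section $\theta\alpha\le C_0$. By restricting to a plane, we may assume that $d=2$.

\subsection{Fast and slow cells}\label{sec:cells}

Let $K$ be a large constant and $h=K/\lambda$. We divide time in three ways.
\begin{itemize}
\item \emph{Slot} $s$ is the interval $[sh,(s+1)h)$.
\item \emph{Round} $r$ is the interval $[r\tau,(r+1)\tau)$. Here $\tau=Nh$, where the integer $N\ge2$ is chosen so that $K\le\theta\alpha\tau\le2K$. This is possible if $C_*\ge2C_0$.
\item \emph{Stage} $n$ consists of rounds $2n$ and $2n+1$. Let $n(s)$ be the stage containing slot $s$.
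\end{itemize}

A \emph{fast cell} is a pair $(z,s)$ with $z\in\ZZ^2$ and $s$ a slot. It is good if the square $z+[-2,2]^2$ has no deaths during the slot, and each of the 80 oriented edges of the square has an arrow in each quarter of the slot. In a good cell, a 1 at $z$ passes along any route of at most four steps in the square whose sites are not blocked during the slot.

Fix $\ep>0$ so that $2\cdot54^{3m}\ep^{m/25}\le e^{-60m}$ for all $m\ge1$. A fast cell is bad with probability at most $25h+320e^{-K/4}$. This is at most $\ep$ if $K$, and then $C_*$, is large.

A \emph{defect of size} $m\ge1$ is a sequence of distinct fast cells, with at most $3m$ steps of length 1, that contains at least $m$ bad cells. Given the starting cell, there are at most $27^{3m}2^{3m+1}$ choices for the $m$ bad cells. Any $m$ cells include at least $m/25$ independent ones. Hence
\begin{equation}\label{defect}
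P(\text{a defect of size $m$ starts at a given cell})\le e^{-60m}.
\end{equation}

The \emph{start times} at a site are its deaths, its clearing marks, and the times $r\tau$. A \emph{slow cell} is a pair $\mathbf c=(z,n)$ with $z\in\ZZ^2$ and $n$ a stage. For $m\ge0$, let $B(\mathbf c,m)$ be the event that for some $x\in z+[-2,2]^2$ and some slot $s$ of stage $n$,
\begin{itemize}
\item there is a blocking mark at $x$ in slot $s$;
\item there is a start time at $x$ in one of the slots $s-4m-2,\dots,s$;
\item if $m\ge1$, a defect of size $m$ starts within distance $4m+1$ of $(z,s)$.
\end{itemize}
We add to $B(\mathbf c,0)$ the event that some site of $z+[-2,2]^2$ has no clearing mark in one of the two rounds of stage $n$. The slow cell $\mathbf c$ is bad if $B(\mathbf c,m)$ occurs for some $m$. Note that $B(\mathbf c,m)$ is determined by the marks in the slow cells within distance $\rho_m=7m+3$ of $\mathbf c$.

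\begin{lemma}\label{slow}
Let $\beta>0$. If $K$ is large and then $C_*$ is large, depending only on $\beta$, then $P(B(\mathbf c,m))\le\beta e^{-50m}$ for all $\mathbf c$ and $m$.
\end{lemma}

\begin{proof}
A clearing mark is missing with probability at most $50e^{-K}$.

For the main event, fix $x$, the slot $s$, the slot $s'$ of the start time, and the first cell of the defect. The blocking mark has probability at most $\alpha h$ and is independent of the rest. A death or clearing mark at $x$ in slot $s'$ has probability at most $(1+C_0)h$. It is independent of all but 25 fast cells, and discarding these cells costs a factor $1/\ep$ in \eqref{defect}.

There are $2N(4m+3)$ pairs $(s,s')$, and for at most $2(4m+3)$ of them the slot $s'$ begins a round. So the main event has probability at most
$$25\,(8m+3)^3\cdot2(4m+3)\,\alpha h\,\big[(1+C_0)\tau+1\big]\,\ep^{-1}e^{-60m}.$$
The lemma follows because $\alpha h\tau\le2K^2/(\theta\lambda)$, $\alpha h\le C_0K/(\theta\lambda)$ and $\theta\lambda\ge C_*$.
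\end{proof}

\subsection{A surface of good slow cells}

Regard the slow cell $((i,y),n)$ as having base point $(i,n)\in U=\ZZ\times\{0,1,\dots\}$ and height $y$. Let $F$ be the function in Lemma \ref{lip} with $g\equiv0$.

\begin{lemma}\label{surface}
If $\beta$ is a small absolute constant, then $P(F(0,0)\ge H)\le e^{-H}$ for all integers $H\ge1$.
\end{lemma}

\begin{proof}
Take a chain that ends at height $H$ over $(0,0)$. For each cell $\mathbf c$ from which it climbs, choose an $m$ for which $B(\mathbf c,m)$ occurs, and consider the box of radius $\rho_m$ about $\mathbf c$. Select disjoint boxes greedily in order of decreasing radius. Every climb then has both ends in the threefold enlargement of some selected box.

Follow the chain to its first climb, and take an enlarged box containing that climb. Skip to the last visit of the chain to this enlarged box, follow the chain to its next climb, and repeat. This gives disjoint boxes with centers $\mathbf c_1,\dots,\mathbf c_j$ such that the events $B(\mathbf c_l,m_l)$ all occur. These events are independent. Let $D_l$ be the number of slides that we follow after the $l$th box. Then
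$$H\le\sum_{l=1}^j(6\rho_{m_l}-D_l),\qquad|\mathbf c_l-\mathbf c_{l+1}|\le3\rho_{m_l}+3\rho_{m_{l+1}}+D_l,$$
where $\mathbf c_{j+1}$ is the end of the chain and $m_{j+1}=0$. Given the $m_l$ and $D_l$, there are therefore at most $\prod_lC\rho_{m_l}^6(D_l+1)^3$ choices for the centers. Using $1\le\exp(-H+\sum_l(6\rho_{m_l}-D_l))$, we get
$$P(F(0,0)\ge H)\le e^{-H}\sum_{j\ge1}\Big(C\beta\sum_{m,D\ge0}\rho_m^6(D+1)^3e^{6\rho_m-50m-D}\Big)^j .$$
The inner sum is finite because $6\rho_m=42m+18$. Choose $\beta$ so that the expression in parentheses is at most $1/2$.
\end{proof}

This fixes $\beta$, $K$ and $C_*$ as absolute constants. Put $\phi(i,n)=(i,F(i,n))$. By Lemma \ref{lip}, the map $\phi$ is 1-Lipschitz and every slow cell $(\phi(i,n),n)$ is good.

For an integer $w\ge1$, let $E_w$ be the event that $F(0,0)\le w$ and that, for every $n$, no defect of size at least $w+n$ starts at a cell $(z,s)$ with $n(s)=n$ and $|z|\le2w+n$. By \eqref{defect} and Lemma \ref{surface}, $P(E_w)\to1$ as $w\to\infty$. Fix $w$, which may depend on all the parameters, with $P(E_w)>0$. From now on we work on $E_w$. Note that $|\phi(i,n)|\le2w+n$ when $|i|\le w+n$.

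\subsection{Paths on the surface}

Let $w(s)=w+n(s)$. Call $(s,i)$ good if the fast cell $(\phi(i,n(s)),s)$ is good. The map from $(s,i)$ to this fast cell is injective and 1-Lipschitz. So a chain in the $(s,i)$ plane, with $i$ as the height, gives a defect of size $m$ if it has $m\ge1$ climbs and at most $2m$ slides.

Say that $(s,i)$ is \emph{reached} if there is a 1-Lipschitz function $f:\{0,\dots,s\}\to\ZZ$ with $f(s)=i$ such that, for all $s'\le s$, we have $|f(s')|\le w(s')$ and $(s',f(s'))$ is good.

\begin{lemma}\label{reach}
(i) For every $s$, some $(s,i)$ is reached.

(ii) Let $s_0\le s_1$ be slots in stage $n$, and let $|i|\le w+n$. Suppose that no $(s,i)$ with $s_0\le s\le s_1$ is reached. Then for some $m\ge\max\{1,(s_1-s_0)/4\}$, a defect of size $m$ starts within distance $4m$ of $(\phi(i,n),s_1)$.
\end{lemma}

\begin{proof}
No chain starting at $(s',-w(s'))$ can end at a nonnegative height. Such a chain would have at least $w(s')$ more climbs than slides, and so would give a defect excluded by $E_w$. Lemma \ref{lip} with $g(s)=-w(s)$ now gives (i).

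For (ii) we may assume by symmetry that $i\ge0$. Let $f$ be the function given by Lemma \ref{lip} on $\{0,\dots,s_1\}$ with
$$g(s)=\max\{-w(s),\ i-\lceil(s_1-s)/2\rceil\}.$$
Put $u(s)=w(s)$ for $s<s_0$, and $u(s_0)=i$. Suppose that $f\le u$ on $[0,s_0]$. Then $f(s_0)\le i\le f(s_1)$, and if $s\ge s_0$ is the first slot with $f(s)=i$, then $(s,i)$ is reached. This is contrary to our assumption.

So there is a chain from some $(s',g(s'))$ to $(s,u(s)+1)$, for some $s\le s_0$. By the first paragraph, $g(s')=i-\lceil(s_1-s')/2\rceil$. A stage has at least four slots, so $u(s)+1\ge i-(s_1-s)/4$. Let the chain have $m$ climbs and $D$ slides. Then $D\ge|s-s'|$, and
$$m-D\ge\frac{s_1-s'}2-\frac{s_1-s}4\ge\frac{s_1-s}4-\frac D2 .$$
That is, $(s_1-s)+2D\le4m$. This gives $D\le2m$, $s_1-s_0\le4m$ and $s_1-s'\le4m$. If $m$ were 0, we would have $D=0$ and $s'=s=s_0=s_1$, and the chain could not get from height $i$ to height $i+1$. So $m\ge1$, and the chain gives the required defect.
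\end{proof}

\subsection{The surface is never blocked}

Start with 1's on $[-2w-1,2w+1]^2$. Define
$$S_{2n}=\bigcup_{|i|\le w+n}\big(\phi(i,n)+[-1,1]^2\big),\qquad S_{2n+1}=\bigcup_{|i|\le w+n}\big(\phi(i,n)+[-2,2]\times[-1,1]\big).$$
Since $\phi$ is 1-Lipschitz, $S_{2n+2}\subset\bigcup_{|i|\le w+n}(\phi(i,n)+[-2,2]^2)$. This gives the following property.
\begin{itemize}
\item[$(*)$] If round $r$ is in stage $n$ and $x\in S_r\cup S_{r+1}$, then for some $|i|\le w+n$ there is a route of at most four steps from $\phi(i,n)$ to $x$ inside $\phi(i,n)+[-2,2]^2$, all of whose sites other than $x$ are in $S_r$.
\end{itemize}
The sites of $S_r$ are \emph{protected} throughout round $r$. A site of $S_{r+1}\setminus S_r$ is protected from its first clearing mark in round $r$ until the end of the round. This mark exists because the slow cells on the surface are good.

Suppose that no protected site is blocked before time $t$. Then, by induction along the function $f$ in the definition of ``reached'',
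\begin{equation}\label{occ}
\text{if $(s,i)$ is reached and $sh\le t$, then $\xi_{sh}(\phi(i,n(s)))=1$.}
\end{equation}
Indeed, $S_0$ is initially in state 1, and each step of $f$ takes place in a good fast cell and inside a protected $3\times3$ square.

\begin{lemma}\label{protect}
No protected site is ever in state $-1$.
\end{lemma}

\begin{proof}
A site is not in state $-1$ when its protection begins, and each round contains only finitely many marks at protected sites. So if the lemma fails, there is a first time $t$ at which a blocking mark turns a protected site $x$ from 0 to $-1$. Let $t$ be in round $r$ and stage $n$, choose $i$ as in $(*)$, and put $\mathbf c=(\phi(i,n),n)$.

Let $t'$ be the last start time at $x$ before $t$. Then $t'\ge r\tau$, and $x$ is protected during $[t',t)$. There is no death at $x$ in $(t',t)$, so $x$ is in state 0 throughout $[t',t)$.

If $[t',t)$ contains no complete slot, then $B(\mathbf c,0)$ occurs. Otherwise let $s_0,\dots,s_1$ be the complete slots that it contains. If $(s,i)$ were reached for one of these slots, then by \eqref{occ} and $(*)$ the site $x$ would be in state 1 at the end of slot $s$. So none is reached, and Lemma \ref{reach}(ii) gives a defect of some size $m\ge(s_1-s_0)/4$. The blocking mark is in slot $s_1+1$, and $t'$ is in slot $s_0-1$ or $s_0$. Hence $B(\mathbf c,m)$ occurs. In both cases we have contradicted the fact that $\mathbf c$ is good.
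\end{proof}

By Lemma \ref{protect}, \eqref{occ} and Lemma \ref{reach}(i), on $E_w$ there is a 1 at every time $sh$. So the process survives, and the proof of Theorem \ref{d2} is complete. \qed

\section{Proof of Theorem \ref{ext}}\label{sec:ext}

We use the chains $\hat\xi$, as in \cite{HD}, and cut time into windows so short that the unblocked sites stay subcritical, as in \cite{HUVV}. The left side $p^*$ of the inequality in the theorem is the stationary probability that $\hat\xi(x)\ne-1$. Choose $t_1$ large, and then an integer $j$ large, so that
$$p=p^*+(2+\Lambda)/t_1+\theta t_1/j<p_c(d).$$
Let $\alpha\le1$ and $T=t_1/\alpha$. We check the hypothesis of Lemma \ref{die} for $R(0,2)$. The other blocks follow by translation.

Let $Q=[-L,2L)^d$, and start the chains $\hat\xi(x)$, $x\in Q$, from 1 at time 0. Once such a chain has hit $-1$, it agrees with a stationary chain driven by the same marks. So by \eqref{mu},
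$$P(\hat\xi_t(x)\ne-1)\le p^*+(2+\Lambda)/t_1\qquad\text{for }t\ge T.$$
Divide $[T,3T]$ into $2j$ windows of length $T/j$. Call $x\in Q$ \emph{open} in a window if $\hat\xi(x)\ne-1$ at some time in it. In a given window the sites are independent, and each is open with probability at most $p$.

In subcritical site percolation, the size of the cluster of a given site has an exponential tail \cite[Theorem 3]{AV}. So we can fix $L$, independent of $\alpha$, such that with probability at least $1-\ep_d/2$ no window has an open cluster in $Q$ of diameter at least $L/(4j)$.

With $L$ fixed, take $\alpha$ small. Then with probability at least $1-\ep_d/2$ there is a unit time interval in $[T,2T]$ during which every site of $Q$ has a death and no arrow ends in $Q$. At the end of this interval $Q$ contains no 1's.

Suppose that both events occur and that $R(0,2)$ contains a 1. After its last entrance into $Q$, which occurs during $[T,3T]$, the ancestral line of this 1 travels a distance at least $L$ inside $Q$. But in each window it stays in one open cluster, so it travels less than $2j\cdot L/(4j)=L/2$. This contradiction shows that $R(0,2)$ contains no 1, and Lemma \ref{die} completes the proof. \qed

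\end{document}
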